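\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\pfend}{\hfill$\blacksquare$\medskip}

\title{A Short Proof of Sub-Weibull Concentration for\\ Adaptive Robust Pre-Averaging Realized Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shin, Kim, and Fan introduced the adaptive robust pre-averaging realized volatility (ARP) estimator for noisy and non-synchronous high-frequency prices with jumps. They proved that it has sub-Weibull concentration when only $2\alpha$ moments are finite, for any $\alpha>1$. Their argument bounds the truncated sum, the fluctuation of the volatility, and the number of large jumps by three separate deviation inequalities, and it is then run again for the noise correction. In this paper, we obtain the theorem from one exponential moment bound. Each truncated product is centered at the covariation accumulated along the path in its own window, and an elementary inequality reduces the analysis of the small jumps to their variance. The same bound covers the noise correction. The resulting theorem allows a weaker jump condition and a wider range of confidence levels. A short verification of the matching lower bounds is included.
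\end{abstract}

\section{Introduction}

High-frequency prices are informative about daily volatility, but they are recorded with microstructural noise and at different times for different assets. Pre-averaging \citep{jacod2009,christensen2010} is a standard remedy. When the number of assets is large, the entrywise estimates are usually passed to a regularization method such as principal orthogonal complement thresholding (POET) \citep{fan2013}, whose analysis calls for an exponential deviation bound on every entry. Ordinary averages do not have such bounds when the data are heavy-tailed.

For independent data, \citet{catoni2012} and \citet{minsker2018} recovered exponential bounds by passing the observations through an influence function. Martingale versions were developed by \citet{wang2023a} and \citet{bhatt2022}. For high-frequency data, \citet{fan2018} obtained sub-Gaussian concentration under a fourth-moment condition. \citet{shin2021} allowed jumps and gave each asset its own tail index $\alpha_i>1$. Their main result, stated in their Theorems 1 and 3, bounds the error of the ARP estimator by a multiple of $(n^{-1/2}\log\delta^{-1})^{1-1/\alpha_{ij}}$ with probability at least $1-2\delta$, where $\alpha_{ij}$ is the harmonic mean of $\alpha_i$ and $\alpha_j$ capped at two.

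Their proof, the only one we know, proceeds in five stages. High moments of the small jumps are bounded by Rosenthal's inequality. The truncated sum is compared with a sum of conditional means by Minsker's logarithmic inequalities. The conditional means are compared with the integrated volatility by applying the Azuma--Hoeffding inequality to order $n$ martingales and taking a union bound. The large jumps are counted by a Poisson tail bound. Finally, the argument is run again for the estimator of the noise bias.

In this paper, we replace these stages with the single estimate
\begin{equation}\label{key}
\E\left[\exp\left(\pm\{\psi(\theta Q_k)-\theta V_k\}\right)\,\middle|\,\text{the past}\right]\le 1+C\theta^{\alpha_{ij}} .
\end{equation}
Here $Q_k$ is the product of the two filtered returns in the $k$-th window, $\psi$ is the truncation function, and $\theta$ is the truncation parameter. The centering $V_k$ is the weighted integral of the spot covariance over that window plus the covariance of the filtered noises. Three observations make \eqref{key} both sufficient and easy to prove. First, although $V_k$ is not known at the start of the window, it is bounded, so putting it in the exponent costs only $C\theta^2$. The average of the $V_k$'s equals the target on every path, up to edge terms, and no second deviation inequality is needed. Second, the truncation error of a product can be charged to each factor through either its square or its $2\alpha_i$-th power, whichever is smaller (Lemma \ref{lem}). We use the square for the small jumps, so their higher moments never appear. Third, a large jump changes a bounded variable on an event of small probability, which adds one term to \eqref{key}.

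Several ingredients are borrowed. The exponential moment method for truncated means goes back to \citet{catoni2012}. The use of convexity to combine interlaced subsequences is due to \citet[Section 5]{hoeffding1963}. \citet{shin2021} use both, and the split of the jumps by size is also taken from them. Absorbing rare contamination into an exponential moment, as in the third observation, is the device of \citet{wang2023b}. Comparing a squared increment with the integrated variance over the same interval is routine in high-frequency limit theory \citep{jacod2012}. Our contribution is Lemma \ref{lem} and the use of this pathwise centering inside the exponential moment. No result of \citet{shin2021} is used in the proofs.

Sections \ref{sec2} and \ref{sec3} recall the model and the estimator. Section \ref{sec4} states the upper and lower bounds and relates our assumptions to the original ones. Section \ref{sec5} gives the consequence for large matrices, and Section \ref{sec6} concludes. All proofs are in the Appendix.

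\section{The model setup}\label{sec2}

Throughout, $C$ is a positive constant that does not depend on $n$, $p$, or $\delta$ and can change from line to line. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable.

On a filtered probability space with filtration $(\FF_t)_{0\le t\le1}$, the log-price of asset $i=1,\ldots,p$ is $X_i=X_i^c+J_i$, where
\begin{align*}
dX_i^c(t)&=\mu_i(t)\,dt+\sigma_i(t)^\top dW_t,\\
J_i(t)&=\int_0^t\!\!\int_{|x|>1}x\,N_i(dx,ds)+\int_0^t\!\!\int_{|x|\le1}x\,\{N_i(dx,ds)-I_i(dx)ds\}.
\end{align*}
The processes $\mu_i$ and $\sigma_i$ are progressively measurable, $W$ is a multivariate $(\FF_t)$-Brownian motion, and $N_i$ is an $(\FF_t)$-Poisson random measure with intensity $I_i(dx)ds$. We wish to estimate
\[
\Gamma_{ij}=\int_0^1\gamma_{ij}(t)\,dt,\qquad \gamma_{ij}(t)=\sigma_i(t)^\top\sigma_j(t).
\]

The data are synchronized by generalized sampling times $0=\tau_0<\cdots<\tau_n=1$ \citep{ait2010}. For each $i$ and $k=1,\ldots,n$, one observation time $\tau_{i,k}\in(\tau_{k-1},\tau_k]$ is retained, at which we see
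\[
Y_i(\tau_{i,k})=X_i(\tau_{i,k})+\epsilon_i(\tau_{i,k}).
\]
The law of the noise $\epsilon_i$ may depend on $n$. We put $\chi_k=\one(\tau_{i,k}=\tau_{j,k})$, suppressing the pair $(i,j)$.

\section{The ARP estimator}\label{sec3}

Let $K\asymp n^{1/2}$ be an integer, and let $g$ be a Lipschitz function on $[0,1]$ with $g(0)=g(1)=0$ and $\int_0^1g^2>0$. Set $g_l=g(l/K)$ for $0\le l\le K$ and $g_l=0$ for other integers $l$. Then
\[
\phi=\frac1K\sum_lg_l^2\asymp1,\qquad \zeta=\sum_l(g_{l-1}-g_l)^2\le \frac CK .
\]
The pre-averaged returns and the two kinds of products are
\begin{align*}
Z_i(\tau_k)&=\sum_{l=0}^{K-1}g_l\{Y_i(\tau_{i,k+l+1})-Y_i(\tau_{i,k+l})\},\\
Q_{ij}(\tau_k)&=\frac{n-K}{\phi K}Z_i(\tau_k)Z_j(\tau_k),\qquad k=1,\ldots,n-K,\\
Q_{\rho,ij}(\tau_k)&=\tfrac12\{Y_i(\tau_{i,k+1})-Y_i(\tau_{i,k})\}\{Y_j(\tau_{j,k+1})-Y_j(\tau_{j,k})\},\qquad k=1,\ldots,n-1.
\end{align*}
A superscript $c$ indicates the same quantity computed with $X^c$ in place of $X$.

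Given tail indices $\alpha_i>1$, let $\alpha_{ij}=2\wedge\{2\alpha_i\alpha_j/(\alpha_i+\alpha_j)\}$. For $\alpha\in(1,2]$, the truncation function $\psi_\alpha$ is odd, and
\[
\psi_\alpha(z)=-\log\{1-(z\wedge t_\alpha)+c_\alpha(z\wedge t_\alpha)^\alpha\}\quad\text{for }z\ge0,
\]
where $c_\alpha=\max\{(\alpha-1)/\alpha,\sqrt{(2-\alpha)/\alpha}\}$ and $t_\alpha=(\alpha c_\alpha)^{-1/(\alpha-1)}$. We have $1\le t_\alpha<5/3$, so the argument of the logarithm stays in $[1/6,1]$. Since $-\log(1-y)=y+O(y^2)$,
\begin{equation}\label{psi}
\sup_z|\psi_\alpha(z)|\le C\qquad\text{and}\qquad|\psi_\alpha(z)-z|\le C|z|^\alpha\quad\text{for }|z|\le1 .
\end{equation}
We use no other property of $\psi_\alpha$, so our results also hold for clipping and for hard truncation.

The ARP estimator of \citet{shin2021} is $\hat\Gamma_{ij}=\hat T_{ij}-\hat\rho_{ij}$, where
\[
\hat T_{ij}=\frac1{(n-K)\theta_{ij}}\sum_{k=1}^{n-K}\psi_{\alpha_{ij}}\{\theta_{ij}Q_{ij}(\tau_k)\},\qquad
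\hat\rho_{ij}=\frac{\zeta}{\phi K\theta_{\rho,ij}}\sum_{k=1}^{n-1}\psi_{\alpha_{ij}}\{\theta_{\rho,ij}Q_{\rho,ij}(\tau_k)\}.
\]
With $\eta_{ij}$ denoting the covariance of simultaneous noises, the two terms estimate
\[
T_{ij}=\Gamma_{ij}+\rho_{ij}\qquad\text{and}\qquad\rho_{ij}=\frac{\zeta\eta_{ij}}{\phi K}\sum_{k=1}^n\chi_k .
\]

\section{Theoretical properties}\label{sec4}

Fix a level $\delta$ such that $L=\log\delta^{-1}\in[1,n^{1/2}]$. The following conditions are imposed for all $i$, $j$, and $k$.

\begin{assumption}\label{A1}~
\begin{enumerate}
\item[(a)] $\sup_t|\mu_i(t)|\le C$ and $\sup_t\gamma_{ii}(t)\le C$ almost surely.
\item[(b)] The sampling times are independent of $\FF_1$ and of the noise, and $\tau_k-\tau_{k-1}\le C/n$ almost surely.
\item[(c)] $\E|Q^c_{ii}(\tau_k)|^{\alpha_i}\le C$.
\item[(d)] The noise is centered, independent of $\FF_1$, and identically distributed over time for each asset. The noise vectors at distinct times are independent, and $\E\{\epsilon_i(t)\epsilon_j(t)\}=\eta_{ij}$.
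\item[(e)] $\int(x^2\wedge1)I_i(dx)\le C$, and there is $u_i\in[0,1]$ such that
\[
I_i(|x|>u_i)\le CL\qquad\text{and}\qquad\int_{|x|\le u_i}x^2I_i(dx)\le C(n^{-1/2}L)^{1-1/\alpha_i}.
\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}
$\E|Q^c_{\rho,ii}(\tau_k)|^{\alpha_i}\le C$.
\end{assumption}

\begin{remark}\label{rem1}
Apart from Assumption \ref{A1}(e), these are the conditions of \citet{shin2021}, and (e) is weaker than their jump condition. They take $u_i=n^{(1-\alpha_i)/(4\alpha_i-2\alpha_i\pi)}$, where $\pi<2$ is the Blumenthal--Getoor index. Besides a bounded intensity for the jumps larger than one, their proof uses $\int_{|x|\le1}|x|^\pi I_i(dx)\le C$ in their Proposition 3 and $I_i(|x|>u_i)\le C$ in their (A.15). These bounds imply (e), because $u_i^{2-\pi}=(n^{-1/2})^{1-1/\alpha_i}$. In their range $\delta\le n^{-c}$, condition (e) also admits variance gamma jumps, as one sees by taking $u_i=n^{-1/2}$.
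\end{remark}

\begin{remark}\label{rem2}
The original condition is printed as $I_i(|x|>u_i)<\infty$. Every L\'evy measure satisfies this for each fixed $n$, so it has to be read as a bound that is uniform in $n$, as in Remark \ref{rem1}. Otherwise the theorem would be false. To see this, let $X_1$ be a symmetric Cauchy process observed without noise at the times $k/n$, and take $\alpha_1=2$ and $\delta=1/n$. Then $T_{11}=0$, $\theta=\theta_{11}\asymp n^{-1/4}(\log n)^{1/2}$, and $Q_{11}(\tau_k)$ is the square of a Cauchy variable with scale of order $n^{-1/4}$. Hence
\[
\E\hat T_{11}\ge\theta^{-1}\psi_2(1)\Pr\{\theta Q_{11}(\tau_1)\ge1\}\asymp n^{-1/4}\theta^{-1/2}\asymp n^{-1/8}(\log n)^{-1/4}.
\]
But $0\le\hat T_{11}\le C/\theta$, so \eqref{upT} below would give $\E\hat T_{11}\le Cn^{-1/4}(\log n)^{1/2}$, a contradiction.
\end{remark}

We can now state the main result.

\begin{thm}\label{thm1}
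(Upper bound) Suppose that Assumption \ref{A1} holds, and choose
\begin{equation}\label{theta}
\theta_{ij}\asymp(n^{-1/2}L)^{1/\alpha_{ij}},\qquad\theta_{\rho,ij}\asymp(n^{-1}L)^{1/\alpha_{ij}}.
\end{equation}
Then, for all large $n$,
\begin{equation}\label{upT}
\Pr\left\{|\hat T_{ij}-T_{ij}|\le C(n^{-1/2}\log\delta^{-1})^{1-1/\alpha_{ij}}\right\}\ge1-\delta .
\end{equation}
If Assumption \ref{A2} holds as well, then
\begin{align}
\Pr\left\{|\hat\rho_{ij}-\rho_{ij}|\le C(n^{-1}\log\delta^{-1})^{1-1/\alpha_{ij}}\right\}&\ge1-\delta,\label{uprho}\\
\Pr\left\{|\hat\Gamma_{ij}-\Gamma_{ij}|\le C(n^{-1/2}\log\delta^{-1})^{1-1/\alpha_{ij}}\right\}&\ge1-2\delta.\label{upG}
\end{align}
The constants depend on the tail indices only through a lower bound on $\min_i\alpha_i-1$.
\end{thm}

Theorem \ref{thm1} contains Theorems 1 and 3 of \citet{shin2021}. They assume $\delta^{-1}\in[n^c,e^{n^{1/2}}]$ for some $c>0$ and choose
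\[
\theta_{ij}^{\alpha_{ij}}=\frac{K\log(3K^2/\delta)}{(\alpha_{ij}-1)c_{\alpha_{ij}}S_{ij}(n-K)},\qquad
\theta_{\rho,ij}^{\alpha_{ij}}=\frac{\log(6/\delta)}{(\alpha_{ij}-1)c_{\alpha_{ij}}S_{\rho,ij}(n-1)},
\]
where $S_{ij}$ and $S_{\rho,ij}$ are moment bounds of constant order. In that range, both choices satisfy \eqref{theta}. Because we take no union bound over martingales, the restriction $\delta^{-1}\ge n^c$ disappears. In particular, for a bounded jump intensity and a fixed $\delta$, the error is of order $n^{-(\alpha_{ij}-1)/(2\alpha_{ij})}$ with no logarithmic factor.

For completeness, we also verify the matching lower bounds, which are Theorems 2 and 4 of \citet{shin2021}. The proof is a shortened form of their two-point argument, which is of the type used by \citet{devroye2016}. Let $\mathcal P_1$ be the class of models that satisfy Assumption \ref{A1} with given constants, and let $\mathcal P_2$ be the subclass that also satisfies Assumption \ref{A2}.

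\begin{thm}\label{thm2}
(Lower bound) Let $\alpha_{ij}<2$. There is a constant $c>0$ such that, for all large $n$ and all functions $\tilde T$ and $\tilde\rho$ of the data,
\begin{align*}
\sup_{\mathcal P_1}\Pr\left\{|\tilde T-T_{ij}|\ge c(n^{-1/2}\log\delta^{-1})^{1-1/\alpha_{ij}}\right\}&\ge\delta,\\
\sup_{\mathcal P_2}\Pr\left\{|\tilde\rho-\rho_{ij}|\ge c(n^{-1}\log\delta^{-1})^{1-1/\alpha_{ij}}\right\}&\ge\delta.
\end{align*}
\end{thm}

Like the original bounds, these concern $T_{ij}$ and $\rho_{ij}$ separately and not their difference.

\section{Application to large volatility matrices}\label{sec5}

Let $\alpha_*=2\wedge\min_i\alpha_i$, fix $b>0$, and take $\delta=p^{-b-2}/2$. Suppose that $p\ge2$, $\log\delta^{-1}\le n^{1/2}$, and Assumptions \ref{A1} and \ref{A2} hold. Since $\alpha_{ij}\ge\alpha_*$, summing the failure probabilities in \eqref{upG} over all pairs gives
\[
\Pr\left\{\max_{i,j}|\hat\Gamma_{ij}-\Gamma_{ij}|>C(n^{-1/2}\log p)^{1-1/\alpha_*}\right\}\le p^{-b}.
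\]
This is the entrywise bound that the analysis of POET takes as its input \citep{fan2018,shin2021}.

\section{Conclusion}\label{sec6}

In this paper, we derive the concentration of the ARP estimator from one conditional exponential moment bound, which handles the heavy tails, the random volatility, and the jumps together. The bound applies to both terms of the estimator. Remark \ref{rem2} shows that very active jumps bias the estimator beyond the stated rate. For noiseless data, the effect of jump activity on the minimax rate was studied by \citet{jacod2014}. It would be interesting to find the corresponding rate under heavy-tailed noise.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm1}}

Fix $i$ and $j$ with $\alpha_i\le\alpha_j$, and write $\alpha=\alpha_{ij}$ and $\psi=\psi_\alpha$. The letter $h$ stands for $i$ or $j$. We may assume that
\begin{equation}\label{conj}
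\frac1{2\alpha_i}+\frac1{2\alpha_j}=\frac1\alpha .
\end{equation}
Indeed, if the harmonic mean exceeds two, we lower $\alpha_i$ to $\alpha_i\wedge2$ and $\alpha_j$ to the conjugate exponent of $\alpha_i\wedge 2$. This preserves the assumptions and the estimator. Under \eqref{conj} we have $\alpha_i\le\alpha_j\le\alpha_i/(\alpha_i-1)$, which accounts for the last sentence of the theorem.

\begin{lemma}\label{lem}
Let $f_h(x)=x^2\wedge|x|^{2\alpha_h}$. For all real $x$ and $y$, all $|v|\le C$, and either sign,
\[
\exp[\pm\{\psi(xy)-v\}]\le1\pm(xy-v)+C\{v^2+f_i(x)+f_j(y)\}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem}.}
Put $z=xy$. By \eqref{psi}, $|\psi(z)-z|+\psi(z)^2\le C(|z|\wedge|z|^\alpha)$. Since $e^s\le1+s+Cs^2$ for bounded $s$, it remains to show that $|z|\wedge|z|^\alpha\le F$, where $F=\max\{f_i(x),f_j(y)\}$.

Write $f_i(x)=|x|^a$ and $f_j(y)=|y|^b$ with $a\in\{2,2\alpha_i\}$ and $b\in\{2,2\alpha_j\}$, and let $1/r=1/a+1/b$. Then $|z|\le F^{1/a}F^{1/b}=F^{1/r}$, and $1\le r\le\alpha$ by \eqref{conj}. Hence $|z|\wedge|z|^\alpha\le|z|^r\le F$.
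\pfend

We condition on the sampling times and treat the two estimators together:
\begin{center}
\begin{tabular}{llll}
for $\hat T_{ij}$: & $m=K+1$, & $\theta=\theta_{ij}$, & $R_{hk}=\{(n-K)/(\phi K)\}^{1/2}Z_h(\tau_k)$;\\[2pt]
for $\hat\rho_{ij}$: & $m=2$, & $\theta=\theta_{\rho,ij}$, & $R_{hk}=2^{-1/2}\{Y_h(\tau_{h,k+1})-Y_h(\tau_{h,k})\}$.
\end{tabular}
\end{center}
In both cases, $k$ runs from $1$ to $\bar n=n+1-m$, the product to be truncated is $R_{ik}R_{jk}$, and
\[
R_{hk}=\int w_{hk}\,dX_h+e_{hk}.
\]
Here $w_{hk}$ is a deterministic step function and $e_{hk}$ is a linear combination of noises. Both involve only times in the window $(\tau_{k-1},\tau_{k+m-1}]$, whose length is at most $Cm/n$. Since $w_{hk}^2\le Cm$ and $m^2\le Cn$,
\begin{equation}\label{w}
\int w_{hk}^2\,dt\le\frac{Cm^2}{n}\le C,\qquad\int|w_{hk}|\,dt\le C\sqrt{\frac mn},\qquad\lambda:=\theta^\alpha\asymp\frac{mL}n\le C .
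\end{equation}
We center the product at the random variable
\[
V_k=\int w_{ik}w_{jk}\gamma_{ij}\,dt+\E(e_{ik}e_{jk}).
\]

\begin{proposition}\label{prop}
Let Assumption \ref{A1} hold, together with Assumption \ref{A2} when $m=2$. With probability at least $1-\delta$,
\[
\left|\sum_{k=1}^{\bar n}\left\{\theta^{-1}\psi(\theta R_{ik}R_{jk})-V_k\right\}\right|\le Cn\theta^{\alpha-1}.
\]
\end{proposition}

\noindent\textbf{Proof of Proposition \ref{prop}.}
Let $\GG_k$ be generated by $\FF_{\tau_{k-1}}$ and the noise up to time $\tau_{k-1}$, and write $\E_k=\E(\,\cdot\mid\GG_k)$. By Assumption \ref{A1}(d), including the noise in the filtration does not affect the martingale properties of $W$ and $N_h$.

Fix $k$. Deleting the jumps larger than $u_h$ from $R_{hk}$ leaves $\tilde R_h=D_h+M_h+e_{hk}+B_h$, where
\begin{gather*}
D_h=\int w_{hk}\Big\{\mu_h-\int_{u_h<|x|\le1}x\,I_h(dx)\Big\}dt,\qquad M_h=\int w_{hk}\,\sigma_h^\top dW,\\
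B_h=\int\!\!\int_{|x|\le u_h}w_{hk}(t)\,x\,\{N_h(dx,dt)-I_h(dx)dt\}.
\end{gather*}
These terms satisfy
\begin{equation}\label{mom}
|D_h|\le C\lambda^{1/2},\qquad\E_k|M_h|^{2\alpha_h}+\E_k|e_{hk}|^{2\alpha_h}\le C,\qquad\E_kB_h^2\le C\lambda^{1-1/\alpha_h},
\end{equation}
for the following reasons.
\begin{itemize}
\item By Assumption \ref{A1}(a),(e) and the Cauchy--Schwarz inequality, the braces in $D_h$ are at most $CL^{1/2}$ in absolute value. Now apply \eqref{w}.
\item The quadratic variation of $M_h$ is at most $C$, so the Burkholder--Davis--Gundy inequality bounds its conditional moments. The sum $\int w_{hk}\mu_h\,dt+M_h+e_{hk}$ is bounded in $L^{2\alpha_h}$ by Assumption \ref{A1}(c) or \ref{A2}, and hence so is $e_{hk}$. The law of $e_{hk}$ depends neither on the sampling times nor on $\GG_k$.
\item By the isometry, $\E_kB_h^2=\int w_{hk}^2dt\int_{|x|\le u_h}x^2I_h(dx)$. For $m=K+1$, the bound is Assumption \ref{A1}(e). For $m=2$, the product is at most $C/n\le C\lambda\le C\lambda^{1-1/\alpha_h}$.
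\end{itemize}
In particular, $|V_k|\le C$.

Apply Lemma \ref{lem} with $v=\theta V_k$ and the factors $x_h=\lambda^{1/(2\alpha_h)}\tilde R_h$, whose product is $\theta\tilde R_i\tilde R_j$ by \eqref{conj}. We have $v^2\le C\theta^2\le C\lambda$. Since $f_h(s+t)\le C\{f_h(s)+f_h(t)\}\le C(|s|^{2\alpha_h}+t^2)$, \eqref{mom} gives
\[
\E_kf_h(x_h)\le C\lambda\,\E_k|D_h+M_h+e_{hk}|^{2\alpha_h}+C\lambda^{1/\alpha_h}\E_kB_h^2\le C\lambda .
\]
For the linear term, note that the Brownian, noise, and compensated jump parts are conditionally orthogonal. By the It\^o isometry, the first two contribute exactly $\E_kV_k$ to $\E_k\tilde R_i\tilde R_j$. What remains is $\E_kB_iB_j$ and the terms containing $D_i$ or $D_j$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\[
\theta\,|\E_k(\tilde R_i\tilde R_j-V_k)|\le C\lambda^{1/\alpha}(\lambda^{1-1/\alpha}+\lambda^{1/2})\le C\lambda .
\]
Thus $\E_k\exp[\pm\{\psi(\theta\tilde R_i\tilde R_j)-\theta V_k\}]\le1+C\lambda$.

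The conditional probability that the window contains a deleted jump is at most $CLm/n\le C\lambda$, and the exponent is bounded whether or not it does. Therefore, $\xi_k=\psi(\theta R_{ik}R_{jk})-\theta V_k$ satisfies \eqref{key}:
\[
\E_ke^{\pm\xi_k}\le1+C_0\lambda\le e^{C_0\lambda}\quad\text{for some constant }C_0.
\]

Fix a sign, and let $H_r$ be the sum of $\pm\xi_k-C_0\lambda$ over $k\equiv r\pmod m$. Since $\xi_k$ is $\GG_{k+m}$-measurable, successive conditioning gives $\E e^{H_r}\le1$. By convexity, $\E\exp(m^{-1}\sum_{r=1}^mH_r)\le1$. Markov's inequality, applied for each sign, shows that with probability at least $1-\delta$,
\[
\Big|\sum_{k=1}^{\bar n}\xi_k\Big|\le C_0\bar n\lambda+m\log(2/\delta)\le Cn\lambda .
\]
Dividing by $\theta$ gives the claim.
\pfend

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Only the sum of the $V_k$'s remains to be computed, and this involves no probability.

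First, let $m=K+1$. For $t\in(\tau_{s-1},\tau_s]$, put $s_h=s-\one(t\le\tau_{h,s})$. Then
\[
w_{hk}(t)=\sqrt{\frac{\bar n}{\phi K}}\;g_{s_h-k},\qquad
e_{hk}=\sqrt{\frac{\bar n}{\phi K}}\sum_{s=1}^n(g_{s-k-1}-g_{s-k})\epsilon_h(\tau_{h,s}).
\]
Summing over $k$, we obtain
\begin{equation}\label{sumV}
\frac1{\bar n}\sum_{k=1}^{\bar n}V_k-T_{ij}=\sum_{s=1}^n\left[\int_{\tau_{s-1}}^{\tau_s}\{\omega(t)-1\}\gamma_{ij}(t)\,dt+\frac{(\zeta_s-\zeta)\chi_s\eta_{ij}}{\phi K}\right],
\end{equation}
where
\[
\omega(t)=\frac1{\phi K}\sum_{k=1}^{\bar n}g_{s_i-k}\,g_{s_j-k}\in[-1,1],\qquad
\zeta_s=\sum_{k=1}^{\bar n}(g_{s-k-1}-g_{s-k})^2\in[0,\zeta].
\]
Since $\bar n\zeta|\eta_{ij}|/(\phi K)\le\|e_{i1}\|_2\|e_{j1}\|_2\le C$, every summand of \eqref{sumV} is $O(1/n)$. If $K<s\le n-K$, the sums over $k$ include all the nonzero weights. Then $\zeta_s=\zeta$, and $\omega(t)$ equals either $1$ or $(\phi K)^{-1}\sum_lg_{l-1}g_l=1-\zeta/(2\phi K)$, so the summand is $O(1/n^2)$. Only $2K$ values of $s$ are left. Hence \eqref{sumV} is at most $CK/n\le C\theta^{\alpha-1}$ in absolute value, and Proposition \ref{prop} yields \eqref{upT}.

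Next, let $m=2$. Here $V_k=\frac12(\chi_k+\chi_{k+1})\eta_{ij}+O(1/n)$ and $|\eta_{ij}|\le\|e_{i1}\|_2\|e_{j1}\|_2\le C$. Thus $\sum_kV_k=\eta_{ij}\sum_{s=1}^n\chi_s+O(1)$. On the event of Proposition \ref{prop},
\[
|\hat\rho_{ij}-\rho_{ij}|\le\frac{C\zeta}{\phi K}(n\theta^{\alpha-1}+1)\le C\theta^{\alpha-1},
\]
which is \eqref{uprho}. Adding the two errors gives \eqref{upG}.
\pfend

\subsection{Proof of Theorem \ref{thm2}}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
Take $m=K+1$ for the first bound and $m=2$ for the second. Let $X\equiv0$, let all assets be observed at the times $k/n$, and put $d=L/(4n)$. We compare the model without noise to the model in which only assets $i$ and $j$ are noisy, with
\[
\epsilon_h(k/n)=a_h\upsilon_k,\qquad a_h=c_0m^{1/2}(md)^{-1/(2\alpha_h)}.
\]
The $\upsilon_k$ are independent, equal to $\pm1$ with probability $d/2$ each, and zero otherwise.

We first check the moment conditions. For the filter with window size $m'\in\{2,K+1\}$, $e_{hk}$ has at most $m'$ coefficients, each of order at most $(m')^{-1/2}$. Hence $|e_{hk}|\le Ca_h(m')^{-1/2}\Lambda$, where $\Lambda$ is binomial with parameters $m'$ and $d$. Since $m'd\le C$, we have $\E\Lambda^{2\alpha_h}\le C(\E e^\Lambda-1)\le Cm'd$, and so
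\[
\E|e_{hk}|^{2\alpha_h}\le Cc_0^{2\alpha_h}(m/m')^{\alpha_h-1}.
\]
For a small constant $c_0$, the noisy model therefore lies in $\mathcal P_1$ if $m=K+1$ and in $\mathcal P_2$ if $m=2$.

In the noisy model, $\eta_{ij}=a_ia_jd=c_0^2(md)^{1-1/\alpha}$, because \eqref{conj} holds when $\alpha<2$. Also, $\phi\le\max_lg_l^2\le K\zeta$. The two targets thus have the common value
\[
\Delta=\frac{n\zeta\eta_{ij}}{\phi K}\ge\frac{n\eta_{ij}}{K^2}\asymp\left(\frac{mL}n\right)^{1-1/\alpha},
\]
whereas they vanish in the noiseless model. The data are identically zero with probability one in the noiseless model, and with probability $(1-d)^n\ge e^{-2nd}\ge\delta$ in the noisy model. The value of any estimator at these data is at distance at least $\Delta/2$ from either $0$ or $\Delta$, which proves both bounds.
\pfend

\end{document}
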